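\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremn}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand\Mo[1]{\overline{M}_{0,#1}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{Fibrations of $\Mo{n}$ beyond the linear case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14H10; Secondary 14D06, 14D22}
\keywords{Moduli space of curves, pointed rational curves, fibration, forgetful morphism}
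\maketitle

\section*{Introduction}

Let $\Mo n$ be the moduli space of stable rational curves with markings $N=\{1,\dots,n\}$. Every $S\subset N$ gives a forgetful map $\pi_S:\Mo n\to\Mo S$, which retains the markings in $S$. A product of such maps is called a \emph{forgetful morphism}. A \emph{contraction} is a morphism $f:\Mo n\to X$ with connected fibers onto a normal projective variety, and it is a \emph{fibration} if $\dim X<n-3$.

In genus at least two every fibration of the moduli space of stable pointed curves factors through a map that forgets markings, by work of Gibney, Keel and Morrison \cite{GKM}. In genus zero products are needed, and Bruno and Mella proposed the following in \cite{BM2}.

\begin{conjecture}
Every fibration of $\Mo n$ factors through a forgetful morphism whose general fiber has positive dimension.
\end{conjecture}

The condition on the general fiber is implicit in \cite{BM2}. We also consider a sharper conclusion. We call a contraction $f$ \emph{modular} if $f=g\circ\psi$, where $\psi$ is a surjective forgetful morphism and $g$ is a birational morphism.

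The Conjecture was proved for $n\le 6$ by Farkas and Gibney \cite{FG}, and for $\dim X=1$ by Bruno and Mella \cite{BM1}. The main theorem of \cite{BM2} says that $f$ is modular if it is \emph{linear}, that is, if one of Kapranov's morphisms $\Mo n\to\P^{n-3}$ \cite{Ka} maps its general fiber onto a linear space. That paper also treats the cases $n=7$ and $\dim X=2$. We know of no further cases in the literature. The method of \cite{FG} is to write nef divisors as effective sums of boundary divisors, and this is impossible in general for $n\ge12$ \cite{Pi}.

Our main theorem makes no assumption on the geometry of the fibers, and it applies to targets of every dimension.

\begin{theoremn}\label{th:large}
Let $f:\Mo n\to X$ be a fibration and let $d=\dim X$. There are pairwise disjoint sets $K_1,\dots,K_k\subset N$ and nonconstant contractions $f_j:\Mo{K_j}\to X_j$ such that
$$X=\prod_{j=1}^k X_j,\qquad f=\prod_{j=1}^k f_j\circ\pi_{K_j},\qquad |K_j|\le 3\dim X_j+1 .$$
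In particular the Conjecture holds whenever $n\ge 3d+2$, and $f$ always factors through a forgetful map that retains at most $4d$ markings.
\end{theoremn}

The bounds $3\dim X_j+1$ and $4d$ are optimal in every dimension, see Example \ref{ex:sharp}. For $d=1$ we recover the theorem of \cite{BM1}.

The next result replaces linearity with a topological condition. All linear fibrations satisfy it, and so do some fibrations by elliptic curves. We write $E_I$ for the boundary divisor associated with $I\subset N$.

\begin{theoremn}\label{th:conn}
Let $f:\Mo n\to X$ be a fibration with general fiber $F$. Assume that $F\cap E_I$ is connected or empty whenever $3\le |I|\le n-3$. Then $f$ is modular.
\end{theoremn}

Finally, we reduce the problem to fibrations by curves and settle the case of threefold targets for all $n$.

\begin{theoremn}\label{th:red}
Fix $d$, and assume that the Conjecture holds for the fibrations by curves of $\Mo m$, for all $m\le d+4$. Then, for every $n$, every fibration $\Mo n\to X$ with $\dim X\le d$ is modular. The assumption is satisfied for $d\le3$.
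\end{theoremn}

Thus the Conjecture is equivalent to its special case of fibrations by curves, and also to the statement that every fibration is modular. We do not prove it in full. It remains open when $d\ge4$ and $d+4\le n\le 3d+1$, and the first open case is that of fibrations by curves of $\Mo 8$.

All three proofs rest on a criterion for modularity, Theorem \ref{th:crit}. A boundary divisor that dominates $X$ is a product, so it splits the cotangent space of $X$ at a general point. We show that $f$ is modular exactly when all these splittings are compatible. Section \ref{sec:crit} contains the criterion and Theorem \ref{th:conn}. Theorem \ref{th:large} is proved in Section \ref{sec:large}, by moving branches in the dual trees of the strata that dominate $X$. Section \ref{sec:low} is devoted to Theorem \ref{th:red}. The idea of arguing by restriction to boundary divisors comes from \cite{BM1,BM2}, but our proofs do not depend on the results of those papers.

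\section{Preliminaries}\label{sec:prel}

We work over $\C$ and allow divisors with rational coefficients. Put $M=\Mo N$ and $I^*=N\setminus I$. If $|S|\le3$, then $\Mo S$ is a point. Constant maps and birational contractions count as modular. For a semiample divisor $D$, we denote by $\nu(D)$ the dimension of the image of its contraction.

We recall some standard facts, see \cite{Ke,GKM}. For $2\le|I|\le n-2$ there is a boundary divisor
$$E_I=E_{I^*}=M_I\times M_{I^*},\qquad M_I:=\Mo{I\cup\{\bullet\}},$$
and we call $I$ and $I^*$ its \emph{sides}. The boundary has simple normal crossings and is the support of an ample divisor. Its components generate $\Pic(M)$, which has rank $2^{n-1}-\binom n2-1$. Let $\Psi_i$ be the cotangent line at the marking $i$. The conormal bundle of $E_I$ is $\Psi_\bullet\boxplus\Psi_\bullet$, and for distinct $i,j,k$ we have
\begin{equation}\label{eq:psi}
\Psi_i=\sum_{i\in I,\ j,k\notin I}E_I,\qquad \Psi_i+\Psi_j=\sum_{i\in I,\ j\notin I}E_I .
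\end{equation}
A line bundle on a product of spaces $\Mo m$ is an exterior product. Hence a contraction of such a product is a product of contractions. We write $D|_{E_I}=D_I\boxplus D_{I^*}$.

Forgetful maps are flat, with reduced and connected fibers. Let $|S|\ge4$. We say that $E_I$ \emph{separates} $S$ if both sides contain at least two markings of $S$. These are the divisors that $\pi_S$ sends into the boundary. If instead $|S\cap I^*|\le1$, we say that $S$ \emph{lies on the side $I$}. Then $\pi_S|_{E_I}$ is a forgetful map of the factor $M_I$.

A partition of $N$ into nonempty sets $A_1,\dots,A_4$ determines the class $F_{A_1,A_2,A_3,A_4}$ of a one-dimensional stratum, called an F-curve. These classes span the space of curves. Let $b$ be a function on the subsets of $N$ with $b(I)=b(I^*)$ and $b(\emptyset)=0$. Put $D_b=\sum b(i)\Psi_i-\sum b(I)E_I$, each boundary divisor being counted once. Every divisor class has this form, and
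\begin{equation}\label{eq:F}
D_b\cdot F_{A_1,A_2,A_3,A_4}=\sum_{r=1}^4 b(A_r)-\sum_{r=2}^4b(A_1\cup A_r).
\end{equation}

Let $R_i$ be the class of a fiber of the map $\phi_i$ that forgets $i$. It has degree $n-3$ on $\Psi_i$, degree $1$ on $\Psi_j$ and on $E_{ij}$ for $j\ne i$, and degree $0$ on the other boundary divisors.

\begin{definition}
Let $D$ be semiample and put $d_i=D\cdot R_i$. The marking $i$ is \emph{essential} for $D$ if $d_i>0$.
\end{definition}

If $i$ is inessential, the contraction of $D$ factors through $\phi_i$. Then $D$ is the pullback of its restriction to any of the sections $E_{ij}$. In particular a nonzero $D$ has at least four essential markings.

\begin{lemma}\label{lem:formula}
Let $D$ be a divisor and let $d_i=D\cdot R_i$. There is a function $\mu$ on the subsets of $N$ with the following properties.
\begin{itemize}
\item[(i)] $\mu(I)=0$ if $|I|\le2$ or if $D_I=0$, and $\mu(ijk)=D\cdot F_{i,j,k,N\setminus\{i,j,k\}}$.
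\item[(ii)] Let $C$ be a curve and put $m_I=C\cdot E_I$. Choose a side of each boundary divisor, and let $\I$ be the set of chosen sides. Then there are numbers $\delta_i$ such that, for $i\ne j$,
$$\delta_i+\delta_j=\sum_{i,j\in I\in\I}m_I,\qquad\text{and}\qquad D\cdot C=\sum_{i\in N}d_i\delta_i-\sum_{I\in\I}\mu(I)m_I .$$
\end{itemize}
\end{lemma}
\begin{proof}
Write $D=D_b$. By \eqref{eq:psi}, the indicator function of the condition $|I\cap\{i,j\}|=1$ gives the zero class. Adding multiples of these functions, we may assume that $b(ij)=b(i)+b(j)$ for all pairs. Then $d_i=-2b(i)$. Put $\mu(I)=b(I)-\sum_{i\in I}b(i)$. By \eqref{eq:F}, the degree of $D$ on $F_{A_1,A_2,A_3,A_4}$ is
$$\mu(A_1\cup A_2\cup A_3)-\sum_{r<s\le3}\mu(A_r\cup A_s)+\sum_{r\le3}\mu(A_r).$$
If $D_I=0$, this vanishes whenever $A_1\cup A_2\cup A_3\subset I$, so $\mu$ vanishes on the subsets of $I$ by induction. This gives (i). For (ii) define $2\delta_i=\sum_{i\in I\in\I}m_I-\Psi_i\cdot C$. The first identity follows from \eqref{eq:psi} and the second from $D=D_b$.
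\end{proof}

\begin{lemma}\label{lem:one}
Let $D\ne0$ be semiample. Assume that no boundary divisor satisfies $D_I\ne0$, $D_{I^*}\neq0$ and $\nu(D_I)+\nu(D_{I^*})=\nu(D)$. Then $D$ has at most $\nu(D)+3$ essential markings.
\end{lemma}
\begin{proof}
Forgetting the inessential markings preserves the hypothesis. So assume that all $d_i$ are positive and that $n>\nu(D)+3$. Let $C$ be a curve that meets $M_{0,n}$ and lies in a general fiber of the contraction of $D$. It meets the boundary. Every boundary divisor that it meets dominates the target, and so has a side $I$ with $D_I=0$. With this choice of sides, Lemma \ref{lem:formula} gives $\sum d_i\delta_i=0$, where the sums $\delta_i+\delta_j$ are nonnegative and not all zero. Hence some $\delta_i$, say $\delta_1$, is negative, and $\delta_j\ge-\delta_1$ for $j>1$. It follows that $d_1\ge\sum_{j>1}d_j$.

Now take the fiber of $\phi_1$ over a chain of $n-3$ rational curves carrying $2,\dots,n$ in this order. Its components are F-curves indexed by $j=3,\dots,n-1$, and the $j$-th one has $\{j\}$ as a part. That component is therefore contracted by $\phi_j$, and its degree is at most $d_j$. Thus $d_1\le\sum_{j=3}^{n-1}d_j$, a contradiction.
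\end{proof}

We will use the following theorem of Jord\'an and Kaszanitzky \cite[Theorem 3.3]{JK} and of Brakensiek, Eur, Larson and Li \cite[Section 2]{BELL}. It was also stated in \cite{BM2}; see the comments in \cite{BELL}.

\begin{theorem}\label{th:cerb}
The cross-ratios of quadruples $Q_1,\dots,Q_m\subset N$ are algebraically independent if and only if $|\bigcup_{l\in J}Q_l|\ge|J|+3$ for every nonempty $J\subset\{1,\dots,m\}$.
\end{theorem}

\section{A criterion for modularity}\label{sec:crit}

Fix a contraction $f:M\to X$ and put $d=\dim X$. Let $D=f^*A$ with $A$ very ample, let $x\in X$ be general, and let $F=f^{-1}(x)$. A stratum is \emph{horizontal} if it dominates $X$, or equivalently if it meets $F$. By generic smoothness $F$ is smooth and transverse to all strata.

\begin{definition}
A set $S\subset N$ with $|S|\ge4$ is \emph{constant} if $\pi_S(F)$ is a point. The maximal constant sets are the \emph{blocks} of $f$.
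\end{definition}

Since $M_{0,S}$ is affine, $S$ is constant if and only if no horizontal divisor separates it. Two constant sets with three common markings have constant union. Thus distinct blocks share at most two markings.

The letter $G$ will denote an irreducible component of the intersection of $F$ with the boundary. An \emph{orientation} is a choice, for every $G$, of a side $I_G$ of the boundary divisor that contains $G$. Different components of the same $F\cap E_I$ may receive different sides.

\begin{lemma}\label{lem:key}
Fix an orientation. Let $S$ be a set of at least four markings such that, for each $i\in S$, the class $\Psi_i|_F-\sum_{i\in I_G}G$ is effective. Then $S$ is constant.
\end{lemma}
\begin{proof}
Let $i\neq j$ be in $S$. By \eqref{eq:psi}, the sum of the two effective classes is $-2\sum_{i,j\in I_G}G$. Hence no $I_G$ contains both $i$ and $j$, and no horizontal divisor separates $S$.
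\end{proof}

\begin{lemma}\label{lem:opp}
Any two distinct blocks lie on opposite sides of some horizontal divisor.
\end{lemma}
\begin{proof}
Suppose that this fails for $S$ and $S'$. Then there is an orientation such that both blocks lie on the side $I_G^*$, for every $G$. Let $i\in S$, and apply the first relation in \eqref{eq:psi} with $j,k\in S$. We get $\Psi_i|_F=\sum_{i\in I_G}G$. The same holds for $i\in S'$. By Lemma \ref{lem:key} the set $S\cup S'$ is constant, a contradiction.
\end{proof}

If $E_I$ is horizontal, the Stein factorization of $f|_{E_I}$ has the form
$$M_I\times M_{I^*}\longrightarrow X_I\times X_{I^*}\overset{\rho}{\longrightarrow}X .$$
The components $G$ of $F\cap E_I$ correspond to the points of $\rho^{-1}(x)$, and $\rho$ is \'etale at these points. So each $G$ gives a decomposition
$$V:=T^*_xX=V^I_G\oplus V^{I^*}_G$$
into the cotangent spaces of the two factors.

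\begin{definition}
A covector $q\in V$ is \emph{pure} if, for every $G$, it belongs to one of the two summands determined by $G$.
\end{definition}

\begin{theorem}\label{th:crit}
The following are equivalent for a fibration $f$:
\begin{itemize}
\item[(a)] $f$ is modular;
\item[(b)] $V$ is spanned by pure covectors;
\item[(c)] there are $d$ algebraically independent cross-ratios that are constant on $F$.
\end{itemize}
In this case $f=g\circ\psi$, where $g$ is birational and $\psi=\prod\pi_{S_j}$ is the product over the blocks $S_1,\dots,S_k$ of $f$. Moreover
\begin{equation}\label{eq:strict}
\Big|\bigcup_{j\in J}S_j\Big|-3>\sum_{j\in J}(|S_j|-3)\qquad\text{whenever }|J|\ge2 .
\end{equation}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). The space $V$ is the sum of the cotangent spaces of the factors $\Mo{S}$ in the target of the forgetful morphism. Each such $S$ is constant, so it lies on one side of every horizontal divisor. The corresponding covectors are therefore pure.

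\smallskip
(b)$\Rightarrow$(c). Moving the marking $i$ along its component defines a map of bundles $\Psi_i^{-1}\to T_M$. Along $E_I$, with $i\in I$, its values are tangent to the factor $M_I$. Let $q\neq0$ be pure, and orient so that $q\in V_G^{I_G^*}$ for all $G$. Evaluating $f^*q$ on the above map gives a section $r_i\in H^0(F,\Psi_i)$, which vanishes along every $G$ with $i\in I_G$.

Let $S=\{i: r_i\neq0\}$. On $M_{0,n}$ the tangent space is spanned by the motions of any $n-3$ markings, so $|S|\ge4$. By Lemma \ref{lem:key} the set $S$ is constant. At a point $p\in F\cap M_{0,n}$ the covector $f^*q$ vanishes on the kernel of $d\pi_S$. It is therefore a combination of differentials of cross-ratios of markings in $S$. So (b) implies that the differentials at $p$ of the constant cross-ratios span a space of dimension at least $d$.

\smallskip
(c)$\Rightarrow$(a). Let $\psi:M\to W=\prod\Mo{S_j}$ be the product over the blocks. We use repeatedly that $\C(X)$ is the field of rational functions that are constant on the general fiber of $f$.

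\emph{Step 1: $\psi$ is surjective.} In each $S_j$ fix three markings, and take the $|S_j|-3$ quadruples of $S_j$ that contain them. Suppose that the cross-ratios of all these quadruples are dependent. Let $Q_1,\dots,Q_m$ be a minimal dependent family, with union $U$. By Theorem \ref{th:cerb} we have $\dim\Mo U\le m-1$. Since $m-1$ of the cross-ratios are independent, $\C(\Mo U)$ is algebraic over the field they generate. Thus $U$ is constant, and it is contained in a block. Then all the $Q_l$ come from this block, so they are independent, a contradiction.

Surjectivity gives the weak form of \eqref{eq:strict}, and equality would make $\bigcup_{j\in J}S_j$ constant. This proves \eqref{eq:strict}. By (c), the field $\C(X)$ is a finite extension of $\C(W)$.

\emph{Step 2: $\C(X)=\C(W)$.} Let $M\to X'\to W$ be the Stein factorization of $\psi$. Then $\C(X')=\C(X)$, so horizontal divisors map onto $X'$. Assume that $X'\to W$ has degree greater than one. As $W$ is smooth and simply connected, this map ramifies along a prime divisor $R$, with image $\Delta\subset W$. Let $y\in R$ be general and let $w$ be its image. Let $\xi=(\xi_1,\dots,\xi_k)$ be a nonzero conormal vector of $\Delta$ at $w$. Then $\psi^*\xi$ vanishes at all points of $M$ over $y$.

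If only one $\xi_j$ is nonzero, then $\Delta$ is pulled back from $\Mo{S_j}$. In that case $\psi^*\Delta$ is reduced, since $\pi_{S_j}$ is flat with reduced fibers. This contradicts the ramification along $R$.

So at least two of the $\xi_j$ are nonzero. Choose a horizontal $E_I$ with the two corresponding blocks on opposite sides, by Lemma \ref{lem:opp}. Grouping the blocks by sides, we write $W=W'\times W''$ and $\psi|_{E_I}=\psi'\times\psi''$. Both components of $\xi=(\xi',\xi'')$ are nonzero, and their pullbacks vanish at a point of $E_I$ over $y$. Hence $w$ is a pair formed by a critical value of $\psi'$ and a critical value of $\psi''$. Such pairs lie in a closed subset of codimension at least two, while $w$ is general in $\Delta$. This contradiction shows that $\C(X)=\C(W)$ and that $\psi$ has connected fibers.

\emph{Step 3: $f$ contracts every fiber of $\psi$.} We argue by induction on $d$. The case $k=0$ is trivial. If $k=1$, all the markings outside $S_1$ are inessential and we are done. Let $k\ge2$. Choose a horizontal $E_I$ with blocks on both sides, and write $W=W'\times W''$ as before.

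We have $\rho^*A=H'\boxtimes H''$, with $H'$ and $H''$ globally generated on $X_I$ and $X_{I^*}$. Let $A'$ and $A''$ be the norms under $\rho$ of the pullbacks of $H'$ and $H''$ to the product. These are line bundles on $X$, because $\rho$ is finite and $X$ is normal \cite[6.5]{EGA}. They satisfy $A'+A''=(\deg\rho)A$. The bundle $A'$ is generated by the norms of the sections of $H'$, since a general section does not vanish on a given finite set. The same holds for $A''$. Let $f'$ and $f''$ be the contractions of $f^*A'$ and $f^*A''$.

Pullback by $\rho$ maps $\C(W')$ into $\C(X_I)$ and $\C(W'')$ into $\C(X_{I^*})$. Both extensions are finite, by dimension. The ratio of two generating sections of $A'$ is the norm of an element of $\C(X_I)$, so it is algebraic over $\C(W')$. As $\C(W')$ is algebraically closed in $\C(M)$, it contains the function field of the target of $f'$. The same holds for $W''$ and $f''$. Since $A'+A''$ is ample, these inclusions are equalities.

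Thus $f'$ and $f''$ satisfy (c) and have targets of dimension less than $d$. By induction each of them factors through the product over its own blocks. These blocks are constant for $f$, so they are contained in blocks of $f$. Hence $f^*A'$ and $f^*A''$ have degree zero on every curve contracted by $\psi$, and so does $D$.

The rigidity lemma now gives $f=g\circ\psi$, and $g$ is birational by Step 2.
\end{proof}

\begin{remark}
The morphism $\psi$ need not be equidimensional. So a divisor that is trivial on its general fiber is not automatically trivial on all fibers. Step 3 supplies this point, which is also needed at the end of the proof of \cite[Theorem 2.4]{BM2}. Step 2 has an analogue for planar linkages, due to Lubbes, Makhul, Schicho and Warren \cite{LMSW}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:conn}]
If a side of $E_I$ has two elements, one summand of $V$ is zero and there is no purity condition. Let $E_I$ be any other horizontal divisor. By hypothesis $\rho$ has degree one, so $X=X_I\times X_{I^*}$, and $E_I$ gives a single decomposition $V=V^I\oplus V^{I^*}$.

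Let $E_J$ be a second such divisor. The composition $E_I\to X\to X_J$ has connected fibers, so it is a product of contractions of $M_I$ and $M_{I^*}$. Therefore
$$V^J=(V^J\cap V^I)\oplus(V^J\cap V^{I^*}),$$
and the same holds for $V^{J^*}$. Thus the projectors defined by all these decompositions commute. A basis of common eigenvectors consists of pure covectors, and Theorem \ref{th:crit} applies.
\end{proof}

\begin{corollary}[{\cite[Theorem 2.4]{BM2}}]
Every linear fibration is modular.
\end{corollary}
\begin{proof}
Suppose that a Kapranov morphism maps $F$ onto a linear space $L$. It maps $E_I$ onto a linear space $P$. Let $E_I^0$ be the open stratum of $E_I$. By Kapranov's construction, $M_{0,n}\cup E_I^0$ is an open subset of the blow-up of $\P^{n-3}$ along $P$. The strict transform of $L$ is the blow-up of $L$ along $L\cap P$, so it meets the exceptional divisor in an irreducible or empty set. By transversality $F\cap E_I^0$ is dense in $F\cap E_I$. Hence the latter is irreducible or empty.
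\end{proof}

\begin{example}
The morphism $\pi_{1234}\times\pi_{1256}\times\pi_{3478}\times\pi_{5678}$ on $\Mo 8$ is a fibration by elliptic curves \cite[Example 4.3]{BM2}. It satisfies the hypothesis of Theorem \ref{th:conn}. Indeed, a horizontal $E_I$ with $|I|=3$ would have $I$ inside one of the four quadruples, and would then separate another one. If $|I|=4$, each factor $\Mo 5$ of a horizontal $E_I$ is mapped birationally by two cross-ratios.
\end{example}

\section{Fibrations with high-dimensional fibers}\label{sec:large}

Let $f:M\to X$ be a contraction with $d=\dim X\ge1$, and let $D=f^*A$ with $A$ ample.

The strata of $M$ correspond to stable trees $T$ with set of leaves $N$. A \emph{flag} at a vertex $v$ is a leaf or an edge incident to $v$. Each flag at $v$ leads to a \emph{branch} of $T$, and the markings on these branches form a partition of $N$. The stratum of $T$ is a product of spaces $\Mo m$, one for each vertex, marked by the flags at that vertex. The restriction of $D$ is an exterior sum of semiample classes $D_v$. Each $D_v$ depends only on the partition at $v$, because this is true of its degrees on F-curves. The stratum is horizontal if and only if $\sum\nu(D_v)=d$. A flag at $v$ is \emph{essential} if it is essential for $D_v$.

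Let $a$ be the largest number of vertices with $D_v\ne0$ in a horizontal tree. Then $1\le a\le d$.

\begin{definition}
A tree is \emph{tight} if it is horizontal, has exactly $a$ vertices, and $D_v\neq0$ for all of them.
\end{definition}

Tight trees exist: start from a tree that realizes $a$, and repeatedly contract an edge joining a vertex with $D_v=0$ to one with $D_v\neq0$. By the maximality of $a$, Lemma \ref{lem:one} applies at each vertex of a tight tree. So such a tree has at most
\begin{equation}\label{eq:count}
\sum_v(\nu(D_v)+3)=d+3a
\end{equation}
essential flags.

\begin{lemma}\label{lem:move}
Let $T$ be tight, let $e$ be an edge from $v$ to $v'$, and let $h\ne e$ be a flag at $v$. Assume that $h$ or $e$ is inessential at $v$. Let $T'$ be obtained by detaching the branch $h$ from $v$ and attaching it to $v'$. Then $T'$ is tight, and the following hold.
\begin{itemize}
\item[(i)] If $h$ or $e$ is essential at $v$ in $T$, then $e$ is essential at $v$ in $T'$.
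\item[(ii)] If $e$ is essential at $v'$ in $T$, then $h$ or $e$ is essential at $v'$ in $T'$.
\item[(iii)] All other essential flags of $T$ are essential in $T'$.
\end{itemize}
\end{lemma}
\begin{proof}
There are at least four essential flags at $v$, so $T'$ is stable. Denote its classes by $D'_w$ and compare the partitions of $T$ and $T'$. We find that $D'_w=D_w$ for $w\ne v,v'$. Moreover $D'_v$ is the restriction of $D_v$ to the divisor $E_{\{h,e\}}$, and $D_{v'}$ is the restriction of $D'_{v'}$ to the divisor $E_{\{h,e\}}$.

By hypothesis $D_v$ is the pullback of $D'_v$ under $\phi_h$ or $\phi_e$. This proves the claims at $v$ and gives $\nu(D'_v)=\nu(D_v)$. Since $\nu(D'_{v'})\ge\nu(D_{v'})$, the tree $T'$ is tight. A flag other than $h,e$ that is inessential for $D'_{v'}$ stays inessential on $E_{\{h,e\}}$. If both $h$ and $e$ are inessential for $D'_{v'}$, then so is the flag that replaces them on $E_{\{h,e\}}$. This proves the claims at $v'$.
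\end{proof}

\begin{proposition}\label{prop:split}
If $n\ge3d+2$, then $f$ factors through $\pi_K\times\pi_{K^*}$ for some nonempty proper subset $K\subset N$.
\end{proposition}
\begin{proof}
Consider tight trees with a chosen root vertex. Call a flag \emph{descending} if it is a leaf or an edge leading away from the root. There are $n+a-1$ descending flags. A rooted tight tree is \emph{optimal} if it has the largest possible number of essential descending flags.

Apply Lemma \ref{lem:move} to an optimal tree and a descending flag $h$. We use two cases. In both of them the number of essential descending flags does not decrease, so $T'$ is again optimal.
\begin{itemize}
\item[(D)] Suppose that $v'$ is a child of $v$, and that $h$ or $e$ is inessential at $v$. Then $h$ is inessential at $v'$ in $T'$, since otherwise that number would increase.
\item[(U)] Suppose that $v'$ is the parent of $v$, and that $h$ is inessential at $v$. For the same reason, one of the descending flags $h,e$ is inessential at $v'$ in $T'$.
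\end{itemize}

We have $n+a-1\ge3d+1+a>d+3a$. By \eqref{eq:count}, an optimal tree has an inessential descending flag. Repeated use of (U) gives an optimal tree with an inessential flag $h$ at the root. Let $K$ be the set of markings on its branch. By (D) we can move $h$ to any vertex outside this branch, and it is inessential there.

If $K=\{i\}$, let $\gamma=R_i$. Otherwise let $\gamma$ be the class of the curve in $E_K$ traced by moving the node along the component that carries $K^*$. Degenerate that component according to our tree. Then $\gamma$ becomes a sum of curves, one for each vertex outside the branch, along which $h$ moves on the corresponding component. All of them have $D$-degree zero, so $D\cdot\gamma=0$. If $K=\{i\}$, then $f$ factors through $\phi_i$ and we are done.

Assume now that $h$ is an edge. Then $|K|\ge3$ and $|K^*|\ge4$. Let $c\in K^*$, and move $h$ to the vertex that carries $c$. As $h$ is inessential there, we can apply (D) to the flag $c$ and the edge $h$. This moves $c$ into the branch. Further applications of (D) move $c$ to any vertex of the branch, and it is inessential at each of them. Let $\gamma_c$ be the class of the curve in $E_{K\cup\{c\}}$ traced by moving $c$ along the component that carries $K$. As before we obtain $D\cdot\gamma_c=0$.

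The nonzero degrees of these curves on boundary divisors are the following, for $i\in K$ and $c\in K^*$:
\begin{gather*}
\gamma\cdot E_K=2-|K^*|,\qquad \gamma\cdot E_{K\cup\{c\}}=1,\\
\gamma_c\cdot E_K=1,\qquad\gamma_c\cdot E_{K\cup\{c\}}=-1,\qquad\gamma_c\cdot E_{ic}=1 .
\end{gather*}
So $\gamma+\sum_c\gamma_c$ has degree $2$ on $E_K$, degree $1$ on each $E_{ic}$, and degree $0$ on the other boundary divisors.

Put $\psi=\pi_K\times\pi_{K^*}$. Its general fiber is the closure of the set of configurations $(\sigma(x_i),x_c)$, where the points $x_i$ and $x_c$ are fixed and general and $\sigma$ runs through $PGL_2\subset\P^3$. A general line in $\P^3$ meets each plane $\sigma(x_i)=x_c$ once and the quadric $\det\sigma=0$ twice. Its image $\ell\subset M$ therefore meets each $E_{ic}$ once and $E_K$ twice, transversally, and meets no other boundary divisor. Hence $\ell$ has class $\gamma+\sum_c\gamma_c$, and $D\cdot\ell=0$. It follows that $f$ contracts the general fiber of $\psi$.

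Let $\tilde f$ be the contraction of $D+\psi^*H$, with $H$ ample. It has the same general fiber as $\psi$, so it satisfies condition (c) of Theorem \ref{th:crit}. The divisors $E_{ic}$ are horizontal for $\tilde f$, so each block of $\tilde f$ is contained in $K$ or in $K^*$. Thus $\tilde f$ factors through $\psi$, and so does $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:large}]
If $d=0$ take $k=0$. If $n\le 3d+1$ take $K_1=N$. Otherwise Proposition \ref{prop:split} gives $f=g\circ(\pi_K\times\pi_{K^*})$. The morphism $g$ is a contraction of $\Mo K\times\Mo{K^*}$, hence a product of two contractions. We apply the same argument to each of them and discard the constant factors. By induction on $n$ this gives the stated decomposition.

We have $k\le d$, so $\sum|K_j|\le3d+k\le4d$. If $k\ge1$, the general fiber of $\prod\pi_{K_j}$ has dimension
$$n-3-\sum_j(|K_j|-3)\ge n-3d-3+2k\ge n-3d-1 ,$$
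which is positive for $n\ge 3d+2$.
\end{proof}

\begin{example}\label{ex:sharp}
Let $n=3d+1$ and consider the $d$ cross-ratios of the quadruples
$$\{1,2,3,4\},\ \{4,5,6,7\},\ \dots,\ \{3d-2,\dots,3d+1\}.$$
They are independent, so the Stein factorization of their product is a contraction with $d$-dimensional target. It does not factor through any $\pi_K\times\pi_{K^*}$, because one of the quadruples meets both $K$ and $K^*$. Similarly, $d$ disjoint quadruples give a contraction with $d$-dimensional target and $4d$ essential markings.
\end{example}

\section{Fibrations with low-dimensional target}\label{sec:low}

We use Fakhruddin's basis of $\Pic(M)_{\mathbb Q}$ \cite{Fa}, given by the level one conformal blocks of $\mathfrak{sl}_2$. Choi \cite{Ch} used this basis to study descent along forgetful morphisms. We recall the few facts that we need.

For a set $S\subset N$ of even cardinality put $L_S=\frac14D_b$, where $b(I)=1$ if $|I\cap S|$ is odd and $b(I)=0$ otherwise. By \eqref{eq:F}, the degree of $L_S$ on an F-curve is $1$ if $S$ meets all four parts in odd sets, and is $0$ otherwise. In particular $L_S=0$ for $|S|\le2$. By Fourier expansion these functions $b$ span the space of all admissible $b$. Comparing with the Picard number, we see that the $L_S$ with $|S|\ge4$ form a basis. We write
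$$D=\sum c_SL_S,$$
and call $\{S: c_S\ne0\}$ the \emph{support} of $D$. Computing degrees on F-curves gives two rules.
\begin{itemize}
\item If $S\subset B$, then $\pi_B^*L_S=L_S$.
\item We have $(L_S)_I=L_{S_I}$, where $S_I$ is the one of $S\cap I$ and $(S\cap I)\cup\{\bullet\}$ that has even cardinality.
\end{itemize}
Let $D$ be semiample. By the first rule, $D$ is a pullback under the product of the $\pi_S$ over its support, so the image of that product has dimension at least $\nu(D)$. Also, if the contraction of $D$ is modular, then every set in the support is constant.

\begin{proposition}\label{prop:step}
Let $f$ be a fibration with $\dim F\ge2$. Assume that, for every horizontal $E_I$, the contractions $M_I\to X_I$ and $M_{I^*}\to X_{I^*}$ are modular. Then $f$ is modular.
\end{proposition}
\begin{proof}
We keep the notation of Section \ref{sec:crit}. Let $G$ be a component of $F\cap E_I$, and let $S$ be in the support of $D_I$. Then $S$ is constant for $M_I\to X_I$, so $\pi_S$ descends to a rational map on $X_I$. The pullback of the cotangent space of $\Mo S$ is a subspace $U_S\subset V_G^I$. By the remark preceding the proposition, these subspaces span $V^I_G$. Do the same for $I^*$, and let $\U_G$ be the set of all the subspaces of $V$ obtained in this way.

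We claim that $\U_G=\U_{G'}$ if $G$ and $G'$ are distinct and meet at a point $p$. Let $G'\subset E_J$ and put $Z=E_I\cap E_J$. This stratum is a product of three moduli spaces, and $f^*$ embeds $V$ into $T_p^*Z$. The restriction $D|_Z$ has a support on each of the three factors. Each set $B$ in one of these supports gives a subspace of $T^*_pZ$, namely the pullback of the cotangent space of $\Mo B$. It suffices to show that these subspaces are exactly the images of the members of $\U_G$, since this description is symmetric in $G$ and $G'$.

We may assume that $Z$ is cut out by a boundary divisor $E$ of $M_I$. This divisor is horizontal for $M_I\to X_I$, so it separates no constant set. Hence a set $S$ in the support of $D_I$ lies on one side of $E$. The class $L_S$ restricts to zero on the other side, and to $L_{\bar S}$ on this side. Here $\bar S$ is obtained from $S$ by replacing at most one marking with the node, and $\pi_S|_E=\pi_{\bar S}$.

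It remains to exclude cancellation among these restrictions. Suppose that $\bar S=\bar S'$ for two distinct sets in the support. Then $S$ and $S'$ have at least three common markings on one side of $E$, and each has a different marking on the other side. So $S\cup S'$ is constant and is separated by $E$, which is impossible. This proves the claim.

The intersection of $F$ with the boundary is the support of an ample divisor. It is connected, since $\dim F\ge2$. Therefore $\U_G$ does not depend on $G$. Its members span $V$ and consist of pure covectors, so $f$ is modular by Theorem \ref{th:crit}.
\end{proof}

\begin{corollary}\label{cor:red}
If the Conjecture holds for the fibrations by curves of $\Mo m$ with $m\le d+4$, then every contraction $\Mo n\to X$ with $\dim X\le d$ is modular.
\end{corollary}
\begin{proof}
We use induction on $n$. Birational contractions are modular. If $\dim F=1$, then $n\le d+4$, and $f$ factors through a forgetful morphism $\psi$ with fibers of positive dimension. So $F$ is a component of a general fiber of $\psi$, and condition (c) of Theorem \ref{th:crit} holds. If $\dim F\ge2$, apply Proposition \ref{prop:step}.
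\end{proof}

Farkas and Gibney \cite[Theorem 3]{FG} prove the Conjecture for $n=5,6$, and the case $n=4$ is trivial. By Corollary \ref{cor:red}, all contractions with target of dimension at most two are modular. It remains to treat fibrations by curves of $\Mo 7$. This case is considered in \cite[Proposition 3.9]{BM2}; we give an independent proof. As in \cite{FG}, we average over F-curves.

\begin{lemma}\label{lem:avg}
Let $D=\sum c_SL_S$ be nef. For a boundary divisor $E_I$, let $a_I$ be the sum of the $c_S$ over the sets $S$ such that $S\cap I$ and $S\cap I^*$ are both even and nonempty. Then $a_I\ge0$, and $a_I=0$ only if all these $c_S$ vanish.
\end{lemma}
\begin{proof}
For $A\subset I$ and $B\subset I^*$ put
$$\Phi(A,B)=\frac14\sum c_S\big(1-(-1)^{|S\cap A|}\big)\big(1-(-1)^{|S\cap B|}\big),$$
with the sum taken over the same sets $S$. This is the degree of $D$ on $F_{A,I\setminus A,B,I^*\setminus B}$ if the four parts are nonempty, and it is zero otherwise. So $\Phi\ge0$, and its mean value is $a_I/4$. If $a_I=0$ then $\Phi=0$. The Fourier coefficient of $\Phi$ at the character $(-1)^{|S\cap(A\cup B)|}$ is $c_S/4$, so $c_S=0$.
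\end{proof}

\begin{proposition}\label{prop:seven}
Every fibration by curves of $\Mo 7$ is modular.
\end{proposition}
\begin{proof}
Put $m_I=F\cdot E_I$, and let $g$ be the genus of $F$. The canonical class of $\Mo 7$ is $-\frac13\sum E_{ij}$, so adjunction gives
\begin{equation}\label{eq:six}
\sum m_{ij}=6(1-g)\le6 .
\end{equation}
Call a pair $ij$ \emph{vertical} if $m_{ij}=0$, and let $D^{ij}$ be the restriction of $D$ to $E_{ij}\cong\Mo 6$. For a vertical pair we have $\nu(D^{ij})\le2$, so the contraction of $D^{ij}$ is modular. Thus $D^{ij}$ is pulled back from one $\Mo 5$, or from a product of at most two copies of $\Mo 4$. In particular the set of all six markings is not in its support, that is,
\begin{equation}\label{eq:top}
c_{N\setminus\{i\}}+c_{N\setminus\{j\}}=0\qquad\text{if $ij$ is vertical.}
\end{equation}

Assume first that $c_S\ge0$ whenever $|S|=6$. Let $B^{+}_S$, respectively $B^{-}_S$, be the sum of the divisors $E_I$ that separate $S$ and have $|S\cap I|$ even, respectively odd. Degrees on F-curves show that $L_S=\frac13B^+_S$ for $|S|=4$, and that $L_S=\frac25B^+_S+\frac15B^-_S$ for $|S|=6$. Hence
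$$D=\frac13\sum a_IE_I+\sum_{|S|=6}c_S\Big(\frac1{15}B^+_S+\frac15B^-_S\Big).$$
All the coefficients are nonnegative, and $D\cdot F=0$. By Lemma \ref{lem:avg}, no horizontal divisor separates a set in the support of $D$. So all these sets are constant, and condition (c) of Theorem \ref{th:crit} holds.

Assume now that $c_S<0$ for some $S$ with $|S|=6$. By \eqref{eq:six} the graph of vertical pairs has at least $15$ edges, so it contains a triangle. If it were connected, \eqref{eq:top} would force $c_S=0$. So it is disconnected, and hence it is a complete graph on six vertices, say $1,\dots,6$. By \eqref{eq:six} and \eqref{eq:top} we get
$$m_{i7}=1\quad\text{and}\quad c_{N\setminus\{i\}}=0\quad\text{for }i\le6,\qquad c:=c_{123456}<0 .$$
If $d_7=0$, then $F$ is a fiber of $\phi_7$ and condition (c) holds. We assume that $d_7>0$ and derive a contradiction in two cases.

\smallskip
\emph{Case 1: $E_I$ is horizontal for some triple $I\subset\{1,\dots,6\}$, say $I=\{1,2,3\}$.} Then $\nu(D_{I^*})=2$. So $E_{12}\cap E_I\cong M_{I^*}$ is horizontal for the contraction of $D^{12}$, and it separates no set in the support of $D^{12}$. For distinct $k,l\in I^*$ it does separate $\{\bullet,3,k,l\}$, whose coefficient is $c_{13kl}+c_{23kl}$. This sum therefore vanishes. The same holds after permuting $1,2,3$, so $c_Q=0$ for every quadruple $Q$ separated by $E_I$.

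In $D^{14}$ the coefficient of $\{2,3,5,6\}$ is then $c_{2356}+c=c<0$, and the coefficient of $\{2,3,5,7\}$ is $c_{2357}+c_{123457}=0$. As one coefficient is negative, $D^{14}$ is pulled back from $\Mo S$, for some $S\supset\{2,3,5,6\}$ with $|S|=5$. On $\Mo 5$ the sum of any two coefficients is the degree on an F-curve. So all five quadruples of $S$ are in the support, and $7\notin S$. Thus $7$ is inessential for $D^{14}$, and by symmetry also for $D^{25}$.

Take the fiber of $\phi_7$ over a chain of three components that carry $\{1,4\}$, $\{3,6\}$ and $\{2,5\}$. Each of its components lies in $E_{14}$ or in $E_{25}$, where it is contracted by forgetting $7$. Hence $d_7=0$, a contradiction.

\smallskip
\emph{Case 2: every horizontal divisor is of the form $E_{i7}$ or $E_{ij7}$.} Apply Lemma \ref{lem:formula} to $F$ with these sides. For distinct $i,j\le6$ we obtain
$$\delta_i+\delta_j=m_{ij7},\qquad\delta_i+\delta_7=1+\sum_{j\le6,\ j\ne i}(\delta_i+\delta_j).$$
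It follows that $\delta_1=\dots=\delta_6=:\delta\ge0$ and $\delta_7=1+9\delta$. Put $s=\sum_{i<j\le6}\mu(ij7)$. Then
$$0=D\cdot F=\delta\sum_{i\le6}d_i+(1+9\delta)d_7-2\delta s .$$
For a perfect matching of $\{1,\dots,6\}$, the three F-curves with singleton parts $i,j,7$ are components of one fiber of $\phi_7$. The complete graph on six vertices is a union of five perfect matchings, so $s\le5d_7$. Also $\mu(ij7)\le d_i$, so $s\le\frac52\sum_{i\le6}d_i$. Therefore
$$2s=\tfrac95s+\tfrac15s\le9d_7+\tfrac12\sum_{i\le6}d_i .$$
This gives $D\cdot F\ge d_7>0$, a contradiction.
\end{proof}

Corollary \ref{cor:red} and Proposition \ref{prop:seven} prove Theorem \ref{th:red}. Together with \eqref{eq:strict} they give the following description.

\begin{corollary}
Let $f:\Mo n\to X$ be a fibration onto a threefold. Then $f=g\circ\psi$, where $g$ is a birational morphism and $\psi$ is one of the following:
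\begin{itemize}
\item[(i)] $\pi_S$, with $|S|=6$;
\item[(ii)] $\pi_S\times\pi_{Q}$, with $|S|=5$, $|Q|=4$ and $|S\cap Q|\le2$;
\item[(iii)] $\pi_{Q_1}\times\pi_{Q_2}\times\pi_{Q_3}$, where the $Q_j$ are quadruples, any two of them share at most two markings, and $|Q_1\cup Q_2\cup Q_3|\ge7$.
\end{itemize}
\end{corollary}

\begin{remark}
For $n=7$, case (iii) includes the linear fibration $\pi_{1234}\times\pi_{1256}\times\pi_{1357}$. It should be added to the list in \cite[Proposition 3.9]{BM2}.
\end{remark}

\end{document}
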